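\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\GG}{\mathbb G}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cX}{\mathcal X}
\newcommand{\fM}{\mathfrak M}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\prim}{\mathrm{prim}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Twisted spin curves over the integers]{Moduli of twisted spin curves over the integers: parity, normalization and reduction}
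\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Abramovich--Jarvis stack of twisted $r$-spin curves without
inverting $r$. Its irreducible components turn out to be normal,
Cohen--Macaulay and flat over $\Mbar_{g,n}$. In genus at least two, the even
and odd components are glued along the whole fiber of the odd component at the
prime $2$, and this fiber is geometrically integral.

More generally, for $r$-th roots of any power of the canonical bundle, with any
twist at the markings, we determine the irreducible components of every fiber,
their multiplicities, and the reduction of each component of the generic fiber.
The number of components does not depend on the characteristic.
\end{abstract}

\maketitle

Abramovich and Jarvis \cite{AJ} proved that, over $\ZZ[1/r]$, stable twisted
$r$-spin curves form a smooth Deligne--Mumford stack with projective coarse
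space. Its components were found by Jarvis \cite{J}. Proper models over $\ZZ$
are provided by the tame twisted stable maps of Abramovich, Olsson and Vistoli
\cite{AOV}, and by the finite flat torsors of logarithmic roots of Holmes and
Orecchia \cite{HO}. These constructions do not say what happens to the
components at a prime dividing $r$. The difficulty appears already for $r=2$,
since Mumford's theorem \cite{M2} on the invariance of parity requires $2$ to be
invertible.

In this paper we answer this question for all $r$, all types and all primes, and
for roots of $\omega^k$ as well as of $\omega$. For the stack of \cite{AJ} we
obtain the normalization over $\ZZ$, with explicit equations for its even and
odd parts.

The prototype is the reduction of modular curves, due to Igusa and to Katz and
Mazur \cite{KM}, and recast in terms of twisted curves in \cite[\S6]{AOV} and
\cite{N}. For torsion line bundles in higher genus, the number of components is
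governed by the monodromy computed by Ekedahl \cite{E}, and flat models of the
points of exact order $d$ were constructed by Kottwitz and Wake \cite{KW}. Theta
characteristics in characteristic $2$ are studied in \cite{M2,SV}, and on
abelian varieties in \cite{FSB}. The analogous count for strata of differentials
is carried out in large characteristic in \cite{GHM}. We make no claim of
novelty for the fibers in which $r$ is invertible.

The first section contains the definitions and the main results. The second
collects local properties of the stack, which are adaptations of results in
\cite{AOV,Ch,HO}. In the third we extend parity to a morphism to $\bmu_2$ and
prove that the even and odd loci are flat. In the fourth we find the components
of the geometric fibers by degenerating to curves with elliptic tails. The fifth
treats flatness, multiplicities and normality.

\section{Twisted roots and their invariants}

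We fix integers $g\ge1$ and $n\ge0$ with $2g-2+n>0$, and integers $r\ge 1$, $k$,
$a_1,\dots,a_n$ such that $r$ divides $k(2g-2)-\sum a_i$. We write
$\Mbar=\Mbar_{g,n}$, over $\ZZ$. For a prime $p$, the largest power of $p$
dividing a positive integer $m$ is denoted $m_p$.

\subsection{The stack of roots}
On a stable pointed curve $(C\to S,S_i)$ put
\[
K=\omega_{C/S}^k\bigl(-\textstyle\sum a_iS_i\bigr).
\]
Twisted curves are understood as in \cite[\S2]{AOV}. They are balanced, and the
stabilizer of a node of index $l$ is the group scheme $\bmu_l$. We leave the
markings untwisted.

Let $\cB$ be the stack over $\ZZ$ whose objects consist of a twisted curve
$\pi:\cC\to C$ with stable coarse curve, a line bundle $L$ on $\cC$, and an
isomorphism $L^r\simeq\pi^*K$. We require $L$ to be \emph{faithful}, meaning
that the stabilizers act faithfully on its fibers. Over $\ZZ[1/r]$, pushing
forward at the markings identifies the stack of \cite{AJ} with the disjoint
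union of these stacks for $k=1$ and $-1\le a_i\le r-2$; see \cite[\S3]{AJ}.

\subsection{Discrete invariants}
Set
\[
\delta=\begin{cases}\gcd(r,2k,a_1,\dots,a_n)&\text{if }g\ge2,\\
\gcd(r,a_1,\dots,a_n)&\text{if }g=1,\end{cases}
\]
and associate with a root $L$ the line bundle
\[
M=L^{r/\delta}\bigl(\textstyle\sum (a_i/\delta)S_i\bigr)\otimes
\omega^{-\lfloor k/\delta\rfloor}.
\]
For a smooth curve there are two possibilities. In each we define a torsion line
bundle $N$, and integers $\hat d$ and $c(d)$ for every $d\mid\delta$.
\begin{itemize}
\item The \emph{torsion case}: $g=1$ or $\delta\mid k$. Here
$M^\delta\simeq\cO$. We put $N=M$ and $\hat d=c(d)=d$.
\item The \emph{spin case}: $g\ge2$ and $\delta\nmid k$. Here $\delta$ is even
and $M^\delta\simeq\omega^{\delta/2}$. We put $N=M^2\otimes\omega^{-1}$,
$\hat d=\operatorname{lcm}(2,d)$ and $c(d)=\hat d/2$. If $N$ has odd order $c$,
then
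\[
\theta=M\otimes N^{(c-1)/2}
\]
is a theta characteristic.
\end{itemize}

\subsection{The main results}
Irreducible components are always given their reduced structure.

\begin{theorem}\label{thm:Z}
The stack $\cB$ is algebraic with finite diagonal. It is proper, flat and
quasi-finite over $\Mbar$, and its coarse space is projective over $\ZZ$. Its
irreducible components $\cB_d$ are indexed by the positive divisors $d$ of
$\delta$, and have the following properties.
\begin{enumerate}
\item $\cB_d\otimes\QQ$ is geometrically irreducible. Over smooth curves it is
the locus where $N$ has order $c(d)$ and, if $\theta$ is defined,
$h^0(\theta)\equiv d\pmod2$.
\item $\cB_d$ is Cohen--Macaulay and flat over $\Mbar$.
\item $\cB_d$ is normal if and only if $g=1$ or $c(d)=1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:p}
Let $F$ be an algebraically closed field of characteristic $p>0$. The
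irreducible components $Z_d$ of $\cB\otimes F$ are also indexed by the positive
divisors $d$ of $\delta$. At the generic point of $Z_d$ the bundle $N$ has order
$c(d)$, and $\theta$, if defined, is effective exactly when $d$ is odd. For
every $e\mid\delta$ there is an equality of cycles
\begin{equation}\label{eq:cycle}
\sum_{d\mid e}\,[\cB_d\otimes F]=\sum_{d\mid e}\,
(e/d)_p\;(\hat e/\hat d)_p^{\,g-1}\;[Z_d].
\end{equation}
\end{theorem}

For $e=\delta$ the formula gives the multiplicities of $\cB\otimes F$. By
M\"obius inversion it also determines each $[\cB_d\otimes F]$. In the torsion
case, for instance,
\[
[\cB_d\otimes F]=[Z_d]+\sum_{i\ge1,\ p^i\mid d}
\bigl(p^{gi}-p^{g(i-1)}\bigr)[Z_{d/p^i}].
\]

For the spin curves of \cite{AJ} we obtain the following.

\begin{corollary}\label{cor:spin}
Let $k=1$. The normalization of $\cB$ is $\coprod_d\cB_d$, and it is
Cohen--Macaulay and flat over $\Mbar$.

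Suppose moreover that $g\ge2$ and that $r$ and all the $a_i$ are even. Then
$\cB$ has two components, $\cB^-=\cB_1$ and $\cB^+=\cB_2$, and:
\begin{enumerate}
\item The function $(-1)^{h^0(\theta)}$ on $\cB\otimes\QQ$ extends to a morphism
$\eps:\cB\to\bmu_2$. The ideal of $\cB^+$ is $(1-\eps)$, and the ideal of
$\cB^-$ is its annihilator.
\item Scheme-theoretically, $\cB^+\cap\cB^-=\cB^-\otimes\FF_2$.
\item All geometric fibers of $\cB^-$ over $\ZZ$ are integral, and so are those
of $\cB^+$ away from $2$.
\item $\cB^+\otimes\overline\FF_2$ is reduced with two components. One is
$\cB^-\otimes\overline\FF_2$. On the other, $\theta$ is generically the
canonical theta characteristic $\cO(\frac12\operatorname{div}df)$, where $df$ is
any nonzero exact rational differential.
\end{enumerate}
\end{corollary}

Normality cannot be improved to smoothness; see Proposition \ref{prop:sharp}.
We do not construct a regular model. Nor do we describe the normalization of the
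non-normal components, which occur only when $g\ge 2$ and
$\gcd(r,k,a_1,\dots,a_n)>1$.

\section{Local structure of the stack of roots}

\subsection{Twisted curves and their Picard groups}\label{ss:tw}
We recall some facts from \cite[\S2 and Appendix A]{AOV}. The twisted curves
considered above form an algebraic stack $\fM$, smooth over $\ZZ$. Let
$V\to\Mbar$ be a small \'etale neighborhood of a curve whose nodes have
smoothing parameters $t_1,\dots,t_s$. For positive integers $l=(l_1,\dots,l_s)$,
the scheme
\[
V_l=V[u_1,\dots,u_s]/(u_i^{l_i}-t_i)
\]
is smooth over $\ZZ$ and carries a twisted curve with indices $l_i$. The
quotient $[V_l/\prod\bmu_{l_i}]$ is open in $\fM\times_{\Mbar}V$, and such
quotients cover $\fM$. At a node $zw=0$, the stabilizer $\bmu_{l_i}$ of the
moduli point acts by the \emph{ghost automorphisms} $(z,w)\mapsto(\zeta z,w)$.

The relative Picard functor $\Pic$ of a twisted curve is a smooth
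quasi-separated group space. Over an algebraically closed field, a line bundle
$L$ has a rational degree $\deg_vL$ on each component $v$. It also has a
\emph{weight} $w_h(L)\in\frac1l\ZZ/\ZZ$ at each branch $h$ of a node of index
$l$, which records the action of the stabilizer. Opposite branches have opposite
weights, and
\begin{equation}\label{eq:deg}
\deg_vL\equiv\sum_{h\text{ on }v}w_h(L)\pmod\ZZ .
\end{equation}
Every system of degrees and weights satisfying these conditions occurs. The
bundles realizing it form a torsor under the generalized Jacobian $J$ of the
coarse curve.

It follows that multiplication by $e\geq1$ on $\Pic$ is locally quasi-finite.
Since $\Pic$ is smooth, this map is flat. It is \'etale where $e$ is invertible.

\begin{proposition}\label{prop:exist}
The stack $\cB$ is algebraic with finite diagonal, flat over $\fM$, and proper,
flat and quasi-finite over $\Mbar$. Its coarse space is projective, and
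$\cB\otimes\QQ$ is smooth.
\end{proposition}

\begin{proof}
We argue as in \cite[\S1.5]{AJ}. The main theorem of \cite{AOV} states that
twisted stable maps to a finitely presented tame stack form an algebraic stack,
proper and quasi-finite over the stack of stable maps to its coarse space. Apply
it to the gerbe of $r$-th roots of $K$ over the universal curve $C_V$, and take
the fiber over the identity map of $C_V$. The open and closed part with
untwisted markings is $\cB\times_{\Mbar}V$. So $\cB$ is proper and quasi-finite
over $\Mbar$, with finite diagonal. Its coarse space is finite over that of
$\Mbar$, hence projective.

Faithfulness is an open condition. Thus $\cB$ is a $\bmu_r$-gerbe over an open
part of the fiber of $[r]:\Pic\to\Pic$ over $K$. This gives flatness over $\fM$,
hence over $\Mbar$, and smoothness over $\QQ$.
\end{proof}

\subsection{Charts}
Following Chiodo \cite{Ch}, we also consider the stack $\widetilde\cB$ of roots,
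not necessarily faithful, on twisted curves all of whose nodes have index $r$.
We call such curves \emph{$r$-twisted}, and we call the schemes
$U=V_{(r,\dots,r)}$ \emph{charts}. For $e\mid r$ and a line bundle $A$ on $C_V$
of degree divisible by $e$, let $R_e(A)\subset\Pic_{\cC_U/U}$ be the space of
$e$-th roots of $A$. We abbreviate $R=R_r(K)$ and $\Pic[e]=R_e(\cO)$.

\begin{lemma}[compare \cite{Ch,HO}]\label{lem:finite}
$R_e(A)$ is finite and flat of degree $e^{2g}$ over $U$.
\end{lemma}

\begin{proof}
It is flat and locally quasi-finite. Take a geometric fiber whose dual graph has
first Betti number $b$. The degrees of a root are prescribed, and \eqref{eq:deg}
has $e^b$ solutions with weights in $\frac1e\ZZ/\ZZ$. Since $J$ is divisible,
the roots belonging to each solution form a torsor under $J[e]$, which has order
$e^{2g-b}$. So all fibers have length $e^{2g}$, and it remains to prove
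separatedness.

Let $Q$ be a line bundle on a twisted curve over a discrete valuation ring, with
$Q^e$ trivial and $Q$ trivial on the generic fiber. A generator $s$ of $H^0(Q)$
is nonzero on the special fiber, which is reduced. Hence the constant $s^e$ is a
unit, and $Q$ is trivial.
\end{proof}

In particular $\widetilde\cB$ is proper and flat over $\Mbar$.

\begin{lemma}\label{lem:chart}
Suppose $l_i\mid r$ for all $i$, and map $U$ to $\fM$ through the finite flat
cover $U\to V_l$. Then $\cB\times_{\fM}U$ is a $\bmu_r$-gerbe over an open
subscheme of $R$. As $V$ and $l$ vary, these stacks form an fppf cover of $\cB$.
\end{lemma}

\begin{proof}
The curve pulled back from $V_l$ is a partial coarsening of $\cC_U$. Pullback to
$\cC_U$ is a monomorphism of Picard spaces, because pushforward recovers the
bundle. It is an isomorphism on the identity components of the fibers, so it is
\'etale, and therefore an open immersion. The last assertion holds because the
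indices of an object of $\cB$ divide $r$.
\end{proof}

\subsection{A reduction in genus one}
If $g=1$, the trivial bundle is a section of $R_r(\omega)$ over the locus of
smooth curves. It extends to $U$, since $R_r(\omega)$ is finite and $U$ is
normal. Tensoring with its powers shows that $R$ does not depend on $k$. The
remaining assertions of Theorems \ref{thm:Z} and \ref{thm:p} will be reduced to
assertions about $R$, so \emph{we assume from now on that $k=0$ if $g=1$}. The
relations $M^\delta\simeq\cO$ and $M^\delta\simeq\omega^{\delta/2}$, in the
respective cases, then hold on nodal curves too.

\section{Parity over the integers}

\subsection{Smooth curves}
It is classical that even and odd theta functions give bases of the symmetric
and exterior squares of the space of second order theta functions. We need an
integral form of this fact. The isogeny in the proof is the one in Mumford's
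treatment of the addition formula \cite[\S3]{M1}.

We use repeatedly that, on a scheme flat over $\ZZ$, a function with square $1$
is determined by its values at the points of characteristic zero.

\begin{proposition}\label{prop:smoothparity}
Let $S$ be noetherian and flat over $\ZZ$, and let $\Theta$ be the scheme of
theta characteristics of a smooth proper curve of genus $q$ over $S$. There is a
unique function $\eps$ on $\Theta$ with $\eps^2=1$ and
$\eps(\theta)=(-1)^{h^0(\theta)}$ in characteristic zero. Fppf locally on $S$
there is an isomorphism of $\cO_S$-modules
\[
\cO_\Theta\simeq W\otimes W,\qquad W\text{ free of rank }2^q,
\]
under which multiplication by $\eps$ exchanges the factors.
\end{proposition}

\begin{proof}
The case $q=0$ is trivial. By uniqueness we may work fppf locally, and so assume
that $\Theta$ has a section $\theta_0$. A theta characteristic $\theta$ defines
a symmetric theta divisor $D_\theta$ on the Jacobian $J$. Put
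$\cL=\cO(D_{\theta_0})$ and $W=H^0(J,\cL^2)$. The map
$\theta\mapsto\cO(D_\theta)\otimes\cL^{-1}$ identifies $\Theta$ with
$J^\vee[2]$.

Consider the isogeny $\xi(x,y)=(x+y,x-y)$ of $J\times J$. Locally on $S$ we have
$\xi^*(\cL\boxtimes\cL)\simeq\cL^2\boxtimes\cL^2$. The kernel $G$ of $\xi$ is
the diagonal copy of $J[2]$. Its Cartier dual $\ker\xi^\vee$ is the diagonal
copy of $J^\vee[2]=\Theta$. So representations of $G$ are the same as
$\cO_\Theta$-modules. In these terms $\xi_*\cO$ is the direct image of the
restriction $\cP$ of the Poincar\'e bundle of $J\times J$ to
$J\times J\times\Theta$. Therefore
\[
W\otimes W=H^0\bigl(J\times J\times\Theta,\ (\cL\boxtimes\cL)\otimes\cP\bigr).
\]
The bundle on the right gives a principal polarization on each fiber over
$\Theta$. By cohomology and base change, $W\otimes W$ is an invertible
$\cO_\Theta$-module. As $\Theta$ is finite over $S$, this module is free locally
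on $S$.

The exchange $s(x,y)=(y,x)$ commutes with translation by $G$, and
$\xi s=(1\times[-1])\xi$. Pulling back an isomorphism $[-1]^*\cL\simeq\cL$ thus
gives a lift of $s$ to $\cL^2\boxtimes\cL^2$ which commutes with $G$. The
obvious lift differs from it by a unit of $S$. Hence the exchange of factors in
$W\otimes W$ is $\cO_\Theta$-linear. It is therefore multiplication by a
function $\eps$ with $\eps^2=1$.

At a geometric point $\theta$ of characteristic zero, the corresponding
eigenline of $G$ is spanned by a section with divisor
\[
\{x+y\in D_\theta\}+\{x-y\in D_\theta\}.
\]
Its order of vanishing along the diagonal is
$\operatorname{mult}_0D_\theta$, which is $h^0(\theta)$ by Riemann's singularity
theorem. The obvious lift of $s$ acts trivially on the restriction of
$\cL^2\boxtimes\cL^2$ to the diagonal, and $s$ acts by $-1$ on the normal
bundle. The leading term of the section then gives
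$\eps(\theta)=(-1)^{h^0(\theta)}$.
\end{proof}

\subsection{Nodal curves}
Assume that $r$ is even. Let $U$ be a chart and put $\Theta=R_2(\omega)$. The
function $\eps$ is defined over the locus of smooth curves. It extends over
$U[1/2]$, where $\Theta$ is regular and $(1+\eps)/2$ is an idempotent. It is
then a section of the vector bundle $\cO_\Theta$ on $U$, defined outside
codimension two, so it extends everywhere. In characteristic zero its value is
still $(-1)^{h^0(\theta)}$, because the parity of stable spin curves is
invariant under deformation \cite{Co}.

\begin{theorem}\label{thm:parity}
The closed subschemes $\Theta^+$ and $\Theta^-$ of $\Theta$ defined by the
ideals $(1-\eps)$ and $\Ann(1-\eps)$ are flat over $U$, of degrees
$2^{g-1}(2^g+1)$ and $2^{g-1}(2^g-1)$. Moreover
$\Theta^+\cap\Theta^-=\Theta^-\otimes\FF_2$.
\end{theorem}

\begin{proof}
We claim that every geometric fiber of $\Theta^+\to U$ has length
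$2^{g-1}(2^g+1)$. Granting this, $\cO_\Theta/(1-\eps)$ is locally free, since
$U$ is reduced. Then so is $(1-\eps)\cO_\Theta\simeq\cO_{\Theta^-}$. Also
$1+\eps$ annihilates $1-\eps$, so $1-\eps$ restricts to $2$ on $\Theta^-$. This
gives the theorem.

To prove the claim, fix a geometric point of $U$. Let $Y$ be an \'etale
neighborhood of it in its boundary stratum, over which the dual graph $\Gamma$
is constant. The scheme $Y$ is smooth over $\ZZ$, so identities for $\eps$ over
$Y$ can be checked in characteristic zero. Put $b=b_1(\Gamma)$ and $q=g-b$. By
\eqref{eq:deg}, the nodes where $\theta$ has weight zero form a cycle
$\rho\in H_1(\Gamma,\ZZ/2)$. Accordingly $\Theta_Y=\coprod_\rho\Theta_\rho$,
where each $\Theta_\rho$ is a $J[2]$-torsor of degree $2^{2q+b}$. The subgroup
$H^1(\Gamma,\bmu_2)\subset J[2]$ acts by changing the gluings at the nodes.

Suppose that $\rho\ne0$. In characteristic zero, changing the sign of the gluing
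at a node of weight $1/2$ does not affect $h^0$, since all sections vanish
there. At a node of weight zero it changes $h^0$ by one, as in \cite{H,Co}.
Indeed, after the two branches are separated, the values of the sections at the
two resulting points form a line, by duality. The residue theorem, applied to
the squares of the sections, shows that this line is the graph of one of the two
gluings. We conclude that
\[
\eps(\eta\otimes\theta)=\langle\eta,\rho\rangle\,\eps(\theta)
\quad\text{on }H^1(\Gamma,\bmu_2)\times\Theta_\rho .
\]
The character $\rho:H^1(\Gamma,\bmu_2)\to\bmu_2$ has a section, so
$\Theta_\rho\simeq\bmu_2\times(\Theta_\rho\cap\Theta^+)$. Hence the fibers of
$\Theta_\rho\cap\Theta^+$ have length $2^{2q+b-1}$.

Suppose that $\rho=0$. Then $\theta$ induces theta characteristics $\theta_v$ on
the normalized coarse components $C_v$, with $h^0(\theta)=\sum h^0(\theta_v)$.
The map $\Theta_0\to\prod_v\Theta(C_v)$ is a torsor under $H^1(\Gamma,\bmu_2)$,
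and $\eps$ is the pullback of $\prod\eps_v$. By Proposition
\ref{prop:smoothparity}, the cokernel of $1-\prod\eps_v$ is locally
$\Sym^2(\bigotimes W_v)$, which is free of rank $2^{q-1}(2^q+1)$.

The total length is therefore
\[
(2^b-1)\,2^{2q+b-1}+2^b\cdot2^{q-1}(2^q+1)=2^{g-1}(2^g+1).\qedhere
\]
\end{proof}

\section{Components of the geometric fibers}

In this section we work over an algebraically closed field $F$ of characteristic
$p\ge0$. The stacks $\cB_F$ and $\widetilde\cB_F$ are flat over $\Mbar_F$ and
agree over smooth curves, so their irreducible components correspond. By Lemma
\ref{lem:chart}, a faithful root lies on a given component if its pullback to
the $r$-twisted curve lies on the corresponding one.

\subsection{The ordinary locus}
Call a stable curve \emph{ordinary} if $p=0$ or the Jacobian of its
normalization is ordinary. Such curves form a nonempty open substack of
$\Mbar_F$, which is irreducible \cite{DM}. Its preimage $\cX$ in
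$\widetilde\cB_F$ is thus dense.

\begin{lemma}\label{lem:ord}
The irreducible components of $\cX$ are disjoint, and the order of $N$ at
geometric points is constant on each of them. For a family of ordinary curves
over a connected scheme $Y$, every nonempty open and closed substack of $\cX_Y$
surjects onto $Y$.
\end{lemma}

\begin{proof}
Over an ordinary curve, $R$ and $\Pic[r]$ have $r^{2g}/r_p^{\,g}$ geometric
points (or $r^{2g}$ if $p=0$), by the count in Lemma \ref{lem:finite}. Pass to
the strict henselization of $U_F$ at an ordinary point. It is irreducible, and
over it these schemes split into local pieces, each finite and flat. Since the
number of points is constant, each piece has exactly one geometric point over
the generic point. So the pieces are irreducible, and specialization is an
isomorphism on the geometric points of $\Pic[r]$. This proves the first
sentence. The second holds because $\widetilde\cB\to\Mbar$ is universally open
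and closed.
\end{proof}

\subsection{Elliptic tails}
Let $(E_i,x_i)$, for $1\le i\le g$, be ordinary stable one-pointed curves of
genus one. Attach them to a smooth rational curve which also carries the $n$
markings, omitting the rational curve if $g+n=2$. We call the result a
\emph{comb}.

Let $\cE_i$ be the $r$-twisted curve over $(E_i,x_i)$. Given a root $L$ on the
$r$-twisted comb, restrict it to the $i$-th tail and twist at $x_i$ to make the
degree zero. This gives an element $y_i\in\Pic(\cE_i)[r](F)$. The map
$L\mapsto(y_1,\dots,y_g)$ is a bijection, being a map of torsors under
$\Pic[r](F)=\prod\Pic(\cE_i)[r](F)$. Let $d_i$ be the order of $y_i^{r/\delta}$.
It divides $\delta$.

\begin{lemma}\label{lem:comb}
The component of $\cX$ containing $L$ depends only on the unordered collection
$d_1,\dots,d_g$. It contains a point over a comb with nodal tails at which the
root has weight $\delta/(rd_i)$ on a branch of the node of $E_i$, for every $i$.
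\end{lemma}

We denote this component by $Z(d_1,\dots,d_g)$ and call such a point
\emph{standard}. By Lemma \ref{lem:ord}, every component of $\cX$ has this form.

\begin{proof}
\emph{Step 1: varying the tails.} Let $\cP$ be the stack of pairs $(\cE,y)$,
with $\cE$ an ordinary $r$-twisted one-pointed curve of genus one and
$y\in\Pic(\cE)[r]$. For $e\mid r$, the locus where $y$ has exact order $e$ is
connected. This is the irreducibility of the modular curves $Y_1$ of level prime
to $p$ and of the Igusa curves over them \cite[\S\S10.9, 12.6]{KM}. The locus
contains a point with $\cE$ nodal and $y$ of weight $1/e$, since we may take any
$y\in\Pic[e]$ of that weight.

Over the family of all combs, the map from the reduction of $\cX$ to
$\cP^g\times\mathcal M_{0,g+n}$ is proper and bijective, hence a homeomorphism.
(The last factor is omitted if $g+n=2$.) So the component containing $L$ depends
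only on the orders of the $y_i$, and not on their numbering.

\emph{Step 2: moving points on a tail.} Assume that the $E_i$ are smooth. We
claim that translating $y_1$ by an element of $E_1[r/\delta](F)$ does not change
the component.

Put $m=n+g-1$, and let $Y$ be the fiber of $\Mbar_{1,m}\to\Mbar_{1,1}$ over
$E_1$. Attach $E_2,\dots,E_g$ at $g-1$ of the $m$ points. This gives a connected
family of ordinary curves containing our comb. All its members contract to
$E_1$, so $E_1[r](F)$ acts on the topological space of $\cX_Y$ by tensor
product.

Let $Y^\circ\subset Y$ be the locus where the $m$ points $z_1=0,z_2,\dots,z_m$
are distinct points of $E_1$. A root has weight $k/r$ on the tail side of each
node. Its restriction to $E_1$ is therefore equivalent to an $r$-th root of
$\cO(\sum b_jz_j)$, where $b_j=2k$ at a node and $b_j=-a_i$ at the $i$-th
marking. So $\cX_{Y^\circ}$ is homeomorphic to a disjoint union of copies of the
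preimage of $Y^\circ$ in the group
\[
\bigl\{(z_2,\dots,z_m,y)\in E_1^m\ :\ ry=\textstyle\sum_{j\ge2}b_jz_j\bigr\}.
\]
Since $r$ divides $\sum_{j\ge1} b_j$, we have $\gcd(r,b_2,\dots,b_m)=\delta$.
The reduced identity component of this group is therefore the abelian variety
$(r/\delta)y=\sum(b_j/\delta)z_j$, which contains $0\times E_1[r/\delta]$. It
follows that $E_1[r/\delta](F)$ preserves each connected component of
$\cX_{Y^\circ}$. By Lemma \ref{lem:ord}, each connected component of $\cX_Y$
meets $\cX_{Y^\circ}$, so it is preserved too. This proves the claim.

By Step 1 we may make the $E_i$ smooth. By Step 2 we may then arrange that each
$y_i$ has order exactly $rd_i/\delta$. A second application of Step 1 proves the
lemma.
\end{proof}

\subsection{Totally degenerate curves}
For $d\mid\delta$ put
\[
Z_d=Z(d,\hat d,\dots,\hat d).
\]

\begin{proposition}\label{prop:components}
The $Z_d$ are distinct, and they are all the components of $\cX$. On $Z_d$ the
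bundle $N$ has order $c(d)$. If $\theta$ is defined on $Z_d$, it is generically
effective exactly when $d$ is odd, and for $p\ne2$ we have
$h^0(\theta)\equiv d\pmod 2$ on smooth curves.
\end{proposition}

\begin{proof}
On a comb, $N$ restricts to $y_i^{r/\delta}$ on the $i$-th tail in the torsion
case, and to $y_i^{2r/\delta}$ in the spin case. Its order is the least common
multiple of the orders of these restrictions. So $N$ has order $c(d)$ on $Z_d$.
This settles $g=1$, and we assume $g\ge2$.

At a point of $\cX$ put $\sigma_h=w_h(M)$ in the torsion case and
$\sigma_h=w_h(M)+\frac12$ in the spin case. By \eqref{eq:deg}, $\sigma$ is a
cycle on the dual graph with coefficients in $\frac1\delta\ZZ/\ZZ$. Consider the
family over $\Mbar_{0,2g+n}$ obtained by gluing $g$ ordered pairs of points. For
a component $Z$ of $\cX$, let $\Sigma(Z)\subset(\frac1\delta\ZZ/\ZZ)^g$ be the
set of values taken by $\sigma$ at the $g$ glued nodes, at the points of $Z$
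over a given member of the family. By Lemma \ref{lem:ord}, this set does not
depend on the member. In particular it is stable under permutations and changes
of sign.

Take a member with two components, one of which carries only a branch of the
first glued node, a branch of the second, and one further node. The value of
$\sigma$ at the further node is $\pm(\sigma_1+\sigma_2)$. The same curve appears
in the family with the further node in the role of the first glued node. Hence
$\Sigma(Z)$ is stable under $\sigma_1\mapsto\sigma_1+\sigma_2$, and so under
$GL_g(\ZZ)$. Since $g\ge2$, it follows that $\Sigma(Z)$ contains, along with any
vector, all vectors of the same order.

Combs with nodal tails belong to this family. Let $c$ be the order of $N$ on
$Z$, and let $\sigma$ be the vector at a standard point of $Z$, where $M$ has
weights $1/d_i$.

In the torsion case $\sigma$ has order $c$. So $Z$ has a point over a comb where
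$M$ has weights $(1/c,\dots,1/c)$. At that point each $d_i$ is both a multiple
and a divisor of $c$. Thus $Z=Z_c$.

In the spin case $2\sigma$ has order $c$, and $d_i\mid 2c$ at every point of $Z$
over a comb. The vector with all entries $\frac1{2c}+\frac12$ has order $2c$ if
$c$ is even and order $c$ if $c$ is odd. If $\sigma$ has this same order, we
find a point of $Z$ where $M$ has all weights $1/(2c)$, and so $Z=Z_{2c}$. The
only other possibility is that $c$ is odd and $\sigma$ has order $2c$. We then
find a point where $M$ has weights $(\frac1c,\frac1{2c},\dots,\frac1{2c})$, and
so $Z$ is $Z_c$ or $Z_{2c}$.

It remains to distinguish $Z_c$ from $Z_{2c}$ in the spin case with $c$ odd. At
a standard point of $Z_{2c}$, the bundle $\theta$ has weight $1/2$ at every node
and all components are rational. So $h^0(\theta)=0$ there, and hence generically
on $Z_{2c}$. On the other hand, the geometric generic curve has an effective
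theta characteristic, obtained by specializing an odd one from characteristic
zero. It is odd if $p\ne2$, by \cite{M2}. Its product with a point of order $c$
of the Jacobian is the bundle $M$ of some root. This root is the generic point
of a component on which $N$ has order $c$ and $\theta$ is effective. That
component is not $Z_{2c}$, so it is $Z_c$. For $p\neq 2$, parity is constant
along the smooth curves of each component, again by \cite{M2}.
\end{proof}

\section{The components over $\ZZ$ and their reductions}

In characteristic zero, the invariants in Proposition \ref{prop:components} are
preserved by Galois conjugation, so the geometric components are defined over
$\QQ$. Let $\cB_d$ be their closures. As $\cB$ is flat over $\ZZ$, these are its
irreducible components. This proves part (1) of Theorem \ref{thm:Z}.

\subsection{Flatness}\label{ss:flat}
Let $G$ be a finite locally free commutative group scheme. The annihilator of
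its augmentation ideal defines a closed subscheme $G^\times$, locally free of
rank $|G|-1$, which is the complement of the identity wherever $G$ is \'etale
\cite[\S3]{KW}. Following Kottwitz and Wake, for $c\mid r$ we let
$\Pic[c]^\prim$ be the preimage of $\prod\Pic[\ell]^\times$ under the flat map
\[
\Pic[c]\to\prod_{\ell\mid c\text{ prime}}\Pic[\ell],\qquad
N\mapsto(N^{c/\ell})_\ell .
\]
It is flat over $U$, and over $\QQ$ it is the locus of points of order $c$.

\begin{proof}[Proof of Theorem \ref{thm:Z}\,(2)]
Let $T=R_\delta(\cO)$ in the torsion case and $T=R_\delta(\omega^{\delta/2})$ in
the spin case. The maps
\[
R\to T,\quad L\mapsto M,\qquad\qquad T\to\Pic[c(\delta)],\quad M\mapsto N,
\]
are finite, flat and surjective. Indeed, they are base changes of multiplication
maps of $\Pic$, and surjectivity follows by comparing degrees.

Put $c=c(d)$. In the torsion case, and in the spin case with $c$ even, let
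$T_d\subset T$ be the preimage of $\Pic[c]^\prim$. In the spin case with $c$
odd, $M\mapsto(\theta,N)$ identifies this preimage with
$\Theta\times_U\Pic[c]^\prim$, and we put
\[
T_c=\Theta^-\times_U\Pic[c]^\prim,\qquad
T_{2c}=\Theta^+\times_U\Pic[c]^\prim .
\]
Let $R_d\subset R$ be the preimage of $T_d$. It is finite and flat over $U$, by
Theorem \ref{thm:parity}. So it is Cohen--Macaulay, and it is the schematic
closure of $R_d\otimes\QQ$. The latter is the open and closed part of
$R\otimes\QQ$ with the invariants of $\cB_d$.

Schematic closure commutes with flat base change. Hence, in Lemma
\ref{lem:chart}, $\cB_d\times_\fM U$ is a gerbe over an open subscheme of $R_d$.
Flatness and the Cohen--Macaulay property now descend to $\cB_d$.
\end{proof}

The same description shows that, in the spin case,
\begin{equation}\label{eq:meet}
\cB_d\cap\cB_{2d}=\cB_d\otimes\FF_2\qquad\text{for odd }d\mid\delta .
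\end{equation}

\subsection{Multiplicities}
Let $F$ have characteristic $p>0$, and regard the $Z_d$ as components of
$\cB_F$. We first bound their multiplicities by means of infinitesimal ghost
automorphisms.

\begin{lemma}\label{lem:upper}
The multiplicity of $Z_d$ in $\cB_F$ is at most
$(\delta/d)_p(\delta/\hat d)_p^{\,g-1}$.
\end{lemma}

\begin{proof}
Put $(d_1,\dots,d_g)=(d,\hat d,\dots,\hat d)$. A standard point of $Z_d$ comes
from a point $z=(\cC,L)$ of $\cB(F)$. The node of $E_i$ has index
$l_i=rd_i/\delta$ in $\cC$, and $L$ has weight $1/l_i$ there. Let $\Phi$ be the
fiber of $\cB_F\to\fM_F$ over the residual gerbe $B\Aut(\cC)$. We compute its
multiplicity at $z$.

Since $\Mbar$ is Deligne--Mumford, the identity component $H$ of $\Aut(\cC)$ is
the $p$-primary part of the group of ghost automorphisms. Since $J=\GG_m^g$, the
connected component of $L$ in the scheme of roots on $\cC$ is
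$L\cdot\bmu_{r_p}^g$.

A ghost automorphism $\zeta$, with values in any $F$-algebra, is $2$-isomorphic
to the identity on the normalization of $\cC$. The $2$-isomorphism is given by
$\zeta$ on one branch and by $1$ on the other. So at the node of $E_i$ it
multiplies the gluing of $L$ by $\zeta^{\pm1}$; compare \cite[\S2.5]{Ch}. Ghost
automorphisms act trivially on $J$, and those at separating nodes act trivially
on all of $\Pic$. Thus $H$ acts on $L\cdot\bmu_{r_p}^g$ through translation by
the subgroup $\prod\bmu_{(l_i)_p}$.

The map $BH\to B\Aut(\cC)$ is \'etale. So $z$ has an \'etale neighborhood in
$\Phi$ which is a gerbe over $\bmu_{r_p}^g/\prod\bmu_{(l_i)_p}$. Gerbes are
smooth morphisms, so $\Phi$ has multiplicity
\[
m=\prod_i(r/l_i)_p=\prod_i(\delta/d_i)_p
\]
at $z$.

Now choose compatible smooth atlases of $\fM_F$ and $\cB_F$, and localize at a
generic point of the preimage of $z$. Its image is a generic point of the
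preimage of $B\Aut(\cC)$, which is a reduced locally closed subscheme. We obtain
a flat local homomorphism $A\to B$, with $A$ regular and $B/\mathfrak m_AB$ of
length $m$. The ring $B$ is Cohen--Macaulay, and the associativity formula for
Hilbert--Samuel multiplicities gives
\[
m=e(\mathfrak m_AB,B)=\sum_{\mathfrak p\text{ minimal}}
\operatorname{length}(B_{\mathfrak p})\;e(\mathfrak m_AB,B/\mathfrak p).
\]
One of these primes lies over the generic point of $Z_d$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:p}]
By Proposition \ref{prop:components}, only \eqref{eq:cycle} remains. We may work
with $R$ over the locus of smooth curves.

Let $e\mid\delta$ satisfy $\hat e=e$, and let $R[e]\subset R$ be the preimage of
the identity section under the flat map
\[
R\to\Pic[\delta/e],\qquad L\mapsto N^{c(e)}.
\]
Then $R[e]$ is the scheme of roots for the data $(r,k,a_i)$ multiplied by
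$e/\delta$. These data have invariant $e$ in place of $\delta$, belong to the
same case, and give the same bundle $M$. So the components of $R[e]$ and of
$R[e]\otimes F$ are those with labels $d\mid e$. The scheme $R[e]$ is reduced
and flat over $\ZZ$, and intersection with a principal divisor is additive on
cycles. Hence
\begin{equation}\label{eq:add}
[R[e]\otimes F]=\sum_{d\mid e}[R_d\otimes F].
\end{equation}
Write $m(e,d)$ for the multiplicity of $Z_d$ in this cycle. Lemma
\ref{lem:upper}, applied to the new data, gives
\begin{equation}\label{eq:upper}
m(e,d)\le(e/d)_p(e/\hat d)_p^{\,g-1}=(e/\hat d)_p^{\,g}\,(\hat d/d)_p .
\end{equation}

The flat map $R[e]\to\Pic[e/\hat d]$ sends $Z_d$ to the identity section. That
section has multiplicity $(e/\hat d)_p^{\,g}$ over $F$, because the generic
curve is ordinary. Lengths multiply under flat local maps of Artin rings, so
\[
m(e,d)=(e/\hat d)_p^{\,g}\;m(\hat d,d).
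\]
Equality in \eqref{eq:upper} will thus follow from
$m(\hat d,d)\ge(\hat d/d)_p$. This is trivial except in the spin case with $p=2$
and $d$ odd.

In that case $\cB_d\otimes F$ is nonempty and flat over $\Mbar_F$, so its
support is a union of components. On it $N$ has order $d$, since $d$ is
invertible, and $\theta$ is effective, by semicontinuity. The support is
therefore $Z_d$. By \eqref{eq:meet}, $Z_d$ lies in $\cB_{2d}$ as well, and
\eqref{eq:add} gives $m(2d,d)\ge2$. This proves \eqref{eq:cycle} when
$\hat e=e$.

Finally, let $e$ be odd in the spin case. If $p=2$, the equality $m(2d,d)=2$
forces $[\cB_d\otimes F]=[Z_d]$ for all odd $d$, which is \eqref{eq:cycle}. If
$p$ is odd, we use the parity of the theta characteristic
$M\otimes N^{(e-1)/2}$. It is locally constant on $R[2e]\otimes\ZZ[1/2]$, by
\cite{M2}. The odd part of \eqref{eq:cycle} for $2e$ is then \eqref{eq:cycle}
for $e$.
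\end{proof}

\subsection{Normality}

\begin{proof}[Proof of Theorem \ref{thm:Z}\,(3)]
The stack $\cB_d$ is Cohen--Macaulay and its generic fiber is smooth. By Serre's
criterion, it is normal exactly when it is regular at the generic points of its
closed fibers. These points lie over smooth curves, where we may replace $\cB_d$
by $R_d$.

If $c(d)=1$, the closed fibers are generically reduced by \eqref{eq:cycle}. So
$\cB_d$ is normal.

Let $g=1$. Over smooth curves, $L\mapsto M$ gives a flat map from $R_d$ to the
stack $\Pic[d]^\prim$ over $\mathcal M_{1,1}$. This is the stack of Drinfeld
$\Gamma_1(d)$-structures \cite[\S4]{KW}, which is regular
\cite[Theorem 5.1.1]{KM}. It is also the component with label $d$ for the data
$n=1$, $r=d$, $a_1=0$. At corresponding generic points in characteristic $p$ we
get a flat local map $A\to B$, with $A$ a discrete valuation ring. By
\eqref{eq:cycle}, $A/p$ and $B/p$ have the same length. Hence $B/\mathfrak m_AB$
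has length one, and $B$ is regular.

Let $g\ge2$, and suppose that a prime $p$ divides $c(d)$. Then $R_d$ is
faithfully flat over $\Pic[p]^\times$, so it suffices to show that the latter is
not normal; compare the introduction of \cite{KW}. Work over the strict
henselization of $U$ at a smooth ordinary curve of characteristic $p$. The
identity component of $\Pic[p]$ is $\bmu_p^g$. Its intersection with
$\Pic[p]^\times$ is a local scheme with generic fiber
$\bmu_p^g\smallsetminus\{1\}$. This fiber is disconnected, since the first
coordinate may or may not equal $1$. So the local scheme is not normal.
\end{proof}

\subsection{Spin curves}

\begin{proof}[Proof of Corollary \ref{cor:spin}]
If $k=1$ and $g\ge2$, then either $\delta=1$, or $\delta=2$ and we are in the
spin case. In both cases $c(d)=1$ for all $d$. So Theorem \ref{thm:Z} gives the
first assertion in every genus.

Now let $g\geq 2$ and $\delta=2$. The functions $\eps$ on the charts agree in
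characteristic zero, so they descend to $\cB$. Parts (1) and (2) then follow
from Section \ref{ss:flat}. By \eqref{eq:cycle}, we have
$[\cB^-\otimes F]=[Z_1]$ for all $p$, while $[\cB^+\otimes F]$ is $[Z_2]$ for
odd $p$ and $[Z_1]+[Z_2]$ for $p=2$. These fibers are Cohen--Macaulay and
generically reduced, hence reduced.

In characteristic $2$, the square of a section of the canonical theta
characteristic is a regular exact differential, and so it vanishes on an
ordinary curve. The canonical theta characteristic of the generic curve is thus
not effective, and it belongs to $Z_2$.
\end{proof}

We end by showing that, in genus at least two, the smoothness theorem of
\cite{AJ} fails on every component at every prime dividing $r$.

\begin{proposition}\label{prop:sharp}
Let $k=1$ and $g\ge2$, and let $F$ have characteristic $p\mid r$. Then no
$\cB_d\otimes F$ is smooth.
\end{proposition}

\begin{proof}
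Let $C_0$ be a curve built like a comb, but with supersingular tails, and let
$V$ be a small \'etale neighborhood of it. Every root has weight $\pm1/r$ at
every node, so all indices equal $r$. After twisting by the divisors formed by
the tails, the roots descend to the coarse curve. By Section \ref{ss:flat},
$\cB_d\times_{\Mbar}V$ is therefore a gerbe over $X\times_V[U/\prod\bmu_r]$,
where $X\subset\Pic_{C_V/V}$ is finite and flat over $V$, of codimension $g$.

The scheme $V'$ over $V$ given by $t_i=\lambda_iu_i^r$, with $\lambda_i$
invertible, is a smooth atlas of $[U/\prod\bmu_r]$. On $V'$ the forms $dt_i$
vanish along $u=0$. Suppose that $\cB_d\otimes F$ is smooth. The Jacobian
criterion for $X\times_VV'$ then shows that the restriction of $X_F$ to the
stratum $t=0$ is smooth.

Over the geometric generic point of this stratum, roots are tuples
$(y_1,\dots,y_g)$. Tuples with the same prime-to-$p$ parts specialize to the
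same point over $C_0$. Tuples whose entries have different orders lie on
different irreducible components over the stratum. It thus suffices to find two
tuples in $X_F$ with both properties.

If $p\nmid\delta$, Lemma \ref{lem:comb} allows us to change the $p$-part of
$y_1$ arbitrarily. Otherwise $p=\delta=2$, and we take tuples with trivial odd
parts and with $(d_i)$ equal to $(1,2,\dots,2)$ and $(2,1,2,\dots,2)$. Both lie
on $Z_1$, which is contained in $\cB^+\cap\cB^-$. In either case we contradict
smoothness.
\end{proof}

\end{document}
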